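# Undamped spin polaron branch in the spin-fermion model for cuprate superconductors

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine where in the Brillouin zone a spin polaron coupled to the gapless spin waves of a square-lattice antiferromagnet has an infinite lifetime. Numerical solutions of the self-consistent Born equation for the CuO₂ plane have confined this region to the vicinity of the band minimum. We prove that the exact solution of the same equation has a true pole at the lower spectral edge, at $k$ or at $k+(\pi,\pi)$, for all $k$ outside finitely many curves. Undamped quasiparticles therefore occupy at least half of the zone, and for general vertices this fraction is optimal. Outside the curves the polaron velocity stays strictly below the spin-wave velocity, so no Cherenkov threshold occurs. With all vertex corrections included, spin-wave emission by the lowest state is forbidden at every momentum, and a normalizable lowest state exists on an open dense subset of the magnetic zone. No small parameter is used.

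## I. Introduction

A hole in a two-dimensional quantum antiferromagnet dresses itself with spin waves and moves as a spin polaron. The self-consistent Born approximation (SCBA) gives a sharp quasiparticle at the band minimum $(\pi/2,\pi/2)$ [1]. Photoemission from Sr₂CuO₂Cl₂ shows a peak there that fades away from the minimum [2]. In extended $t$-$J$ models the upper part of the band was found to be damped by spin-wave emission [3].

Kuzian, Hayn, Barabanov and Maksimov [4] studied this damping in the spin-fermion model. From a numerical solution of the SCBA they divided the Brillouin zone (BZ) into three regions. The lowest state had an infinite lifetime near the minimum, and elsewhere it was either damped or overdamped. The single-hole problem has since been treated by diagrammatic Monte Carlo [5], exact diagonalization [6], variational methods [7] and bond-operator expansions [8]. Such calculations involve a finite resolution or a truncation, and do not decide whether a weak pole sits on the edge of a gapless continuum.

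Exact results exist for bosons with a gap. Spohn [9] and Møller [10] showed that a polaron in one or two dimensions then has a bound state at every momentum, because the density of states does not vanish at the emission threshold. The same mechanism is known for a level coupled to a fixed continuum [11] and for the Holstein polaron [12], and it underlies the avoided decay of Verresen, Moessner and Pollmann [13]. In three dimensions the Fröhlich branch does end [14].

Less is known for gapless bosons. Hinrichs and Lampart [15] proved stability of the three-dimensional Bose polaron for momenta below the bare mass times the sound velocity. Beyond some momentum a Cherenkov transition is expected [16], and the same threshold has been discussed in two dimensions [17]. The gapped argument does not cover this situation. The pole always touches the continuum, the continuum is built from the same quasiparticle, and the vertex vanishes for the long waves that would be emitted first.

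The present work has two aims. The first is to find the region of infinite lifetime for the equation of Ref. [4] without further approximation. The main step is a proof that the dressed velocity cannot reach the spin-wave velocity. The second is to establish how much of the result survives all vertex corrections. We know of no earlier result of either kind for gapless spin waves.

Section II defines the models. Sections III and IV treat the spectral edge and give a criterion for a pole. The vertex is examined in Sec. V, the SCBA in Sec. VI and the vertex corrections in Sec. VII. The results are collected in Sec. VIII.

## II. Spin polaron and spin waves

We write $\int_q$ for the normalized integral over the BZ, $Q=(\pi,\pi)$ and $\gamma_q=(\cos q_x+\cos q_y)/2$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

At zero temperature, Eqs. (6.4)–(6.7) of Ref. [4] read

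$$G(k,z)^{-1}=z-\Omega_k-\int_q M^2(k,q)\,G(k-q,z-\omega_q),\tag{2.1}$$

$$\omega_q=w\sqrt{1-\gamma_q^2},\qquad M(k,q)=\sqrt{\omega_q}\,\Gamma(k,q).\tag{2.2}$$

Here $\Omega_k$ is the mean-field polaron band, and a constant factor has been absorbed in $\Gamma$. The spin-wave velocity is $c=w/\sqrt2$. We allow any $w>0$ and any smooth real periodic $\Omega$ and $\Gamma$, and put $F=\Gamma^2$. The momenta $q=0,Q$ are called *soft* and all others *hard*.

We seek $G(k,z)=\int dA_k(\lambda)/(z-\lambda)$ with probability measures $A_k$. Such a solution is unique, because $|G|\le1/\mathrm{Im}\,z$ makes (2.1) a contraction for large $\mathrm{Im}\,z$.

To construct it, consider sequences of unsymmetrized functions $\psi_n(q_1,\dots,q_n)$, as in Reiter's wave function [18]. With $k_n=k-q_1-\dots-q_n$, define

$$[H(k)\psi]_n=\Big(\Omega_{k_n}+\sum_i\omega_{q_i}\Big)\psi_n+M(k_{n-1},q_n)\psi_{n-1}+\int_qM(k_n,q)\psi_{n+1}(q_1,\dots,q_n,q).\tag{2.3}$$

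Deleting the vacuum $|0\rangle$ leaves the direct integral of $H(k-q_1)+\omega_{q_1}$. Hence $\langle0|[z-H(k)]^{-1}|0\rangle$ solves (2.1).

Equation (2.1) sums the noncrossing diagrams of a spin-½ polaron coupled to a triplet of bosonic magnons,

$$H(k)=\Omega_{k-P}+H_m+\sum_\alpha\int_q\big[a^\dagger_{\alpha q}V_{\alpha q}(k)+\mathrm{h.c.}\big],\qquad V_{\alpha q}(k)=\frac{\sigma^\alpha}{\sqrt3}M(k-P,q).\tag{2.4}$$

Here $P$ and $H_m$ are the total magnon momentum and energy. This Hamiltonian contains all vertex corrections. We usually suppress $\alpha$.

In both models $H(k)=H_m+W(k)$, and

$$\|\partial_k^jW(k)\psi\|\le C\|(H_m+1)^{1/2}\psi\|,\qquad j=0,1,2.\tag{2.5}$$

For (2.4) this is the usual bound on creation and annihilation operators, since $|\partial_k^jM|^2\le C\omega_q$. For (2.3), $W$ and its derivatives are bounded.

## III. Lower edge of the spectrum

This section applies to both models. Put

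$$E(k)=\inf\operatorname{spec}H(k),\qquad \Delta(k,q)=E(k-q)+\omega_q-E(k).\tag{3.1}$$

In the SCBA, $A_k$ vanishes below $E(k)$, and we denote its weight at $E(k)$ by $Z_k$. We also use $H_\mu=H+\mu N$, where $N$ is the magnon number, and its edge $E_\mu$.

By (2.5), only states with $\langle H_m\rangle\le C$ are needed in the variational principle. Their energies have uniformly bounded second derivatives in $k$. Thus $E-C|k|^2$ is concave, and at every $k$ there is a vector $v$ with

$$E(k+p)\le E(k)+v\cdot p+C|p|^2.\tag{3.2}$$

The same holds for $E_\mu$, with the same $C$. States with finitely many magnons form a core, so $E_\mu\downarrow E$ as $\mu\downarrow0$. The convergence is uniform by Dini's theorem.

The edge obeys Landau's inequality,

$$\Delta(k,q)\ge0.\tag{3.3}$$

For (2.3) this follows by restricting the variational principle to states orthogonal to the vacuum.

For (2.4) we use the commutation rule $a_qH(k)=[H(k-q)+\omega_q]a_q+V_q(k)$. Take $\Phi=\int_qf(q)a_q^\dagger\psi$, with real $f$ and one fixed polarization, and put $L_q=H(k-q)+\omega_q-E(k)$. Then

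$$\begin{aligned}0\le\langle\Phi,[H(k)-E(k)]\Phi\rangle&=\int_qf(q)^2\langle\psi,L_q\psi\rangle+\int_q\int_{q'}f(q)f(q')K(q,q'),\\ K(q,q')&=\langle a_q\psi,a_{q'}L_q\psi\rangle+\langle\psi,V_q(k-q')a_{q'}\psi\rangle.\end{aligned}\tag{3.4}$$

If $\psi$ has finitely many magnons, $K$ is square integrable. The double integral then tends to zero as a normalized $f$ concentrates at one momentum. Minimizing over $\psi$ gives (3.3).

It follows that $E(k+Q)=E(k)$, a known consequence of a Goldstone mode at the ordering vector [13]. By (A.1), $E$ is also Lipschitz with constant $c$.

We call $k$ *subsonic* if $E$ has a Lipschitz constant smaller than $c$ near $k$, and *sonic* otherwise. We call $k$ *stable* if it is subsonic and $\Delta(k,q)>0$ for all hard $q$.

If a smooth function touches $E$ from below at $k$, then by (3.2) $E$ is differentiable there with the same gradient. By concavity, the vectors $v$ at nearby points are close to this gradient. The point is therefore subsonic if the gradient is shorter than $c$. We apply this twice.

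**(a) A decay at threshold ends at a stable momentum.** Suppose $\Delta(k,q_*)=0$ for a hard $q_*$, and put $k'=k-q_*$. The function $p\mapsto E(k)-\omega_{k-p}$ touches $E$ from below at $k'$, and $|\nabla\omega_{q_*}|<c$. For hard $q$, Eqs. (3.3) and (A.2) give

$$\Delta(k',q)\ge\omega_q+\omega_{q_*}-\omega_{q+q_*}>0.$$

So $k'$ is stable. Moreover, (3.2) gives

$$\Delta(k,q)\le C|q-q_*|^2\quad\text{near }q_*.\tag{3.5}$$

**(b) A sonic point is a limit of subsonic ones.** If $k_1$ is sonic, $|\nabla E|\to c$ along some sequence tending to $k_1$. Then (3.2) yields $E(k_1-xn)\le E(k_1)-cx+Cx^2$ for some unit vector $n$.

For $b<c$, let $k_0=k_1-p$ minimize $E(k)+b|k-k_1|$ on $|k-k_1|\le1$. The minimum is below $E(k_1)$, so $p\ne0$, and (3.3) gives $\omega_p>b|p|$. By (A.1), $p\to0$ as $b\uparrow c$. With $e=p/|p|$ and $b$ close to $c$, minimality gives

$$\nabla E(k_0)=be,\qquad E(k_0-q)\ge E(k_0)-b|q|\quad(|q|\le\tfrac12).\tag{3.6}$$

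In particular $k_0$ is subsonic. The subsonic set is thus open and dense.

## IV. Quasiparticle at stable momenta

We introduce a magnon gap and then remove it, following the strategy of Refs. [15,19]. The function $\bar E_\mu(k)=\min\{E_\mu(k),E_\mu(k+Q)\}$ obeys (3.2). Near a stable point $E$ has a Lipschitz constant $b<c$. Taking $p=-dv/|v|$ in (3.2), with $d$ small, gives

$$|v|\le b+Cd+2\sup|\bar E_\mu-E|/d.$$

For small $\mu$, $\bar E_\mu$ therefore has a local Lipschitz constant $b'<c$ independent of $\mu$. This bound for nearly soft $q$, and uniform convergence for the remaining $q$, give

$$\bar E_\mu(k-q)+\omega_q-\bar E_\mu(k)\ge\kappa\omega_q\tag{4.1}$$

for all $q$, all small $\mu$ and all $k$ in a neighborhood of the stable point.

Fix such a $k$. After replacing it by $k+Q$ if necessary, $E_\mu(k)=\bar E_\mu(k)$ along a sequence $\mu\to0$. Then

$$R_q=[H_\mu(k-q)+\omega_q+\mu-E_\mu(k)]^{-1},\qquad\|R_q\|\le(\kappa\omega_q+\mu)^{-1}.\tag{4.2}$$

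Choose a unit vector $\psi^\mu$ in the spectral subspace of $H_\mu(k)$ for $[E_\mu,E_\mu+\mu^2]$. The vector $\xi=(H_\mu-E_\mu)\psi^\mu$ has norm at most $\mu^2$.

In the model (2.3), the component whose first magnon has momentum $q$ is

$$\psi^\mu(q)=-M(k,q)\psi_0^\mu R_q|0\rangle+R_q\xi(q).$$

The last term has total norm at most $\mu$. Hence $\liminf|\psi_0^\mu|^2\ge(1+C\int_q\omega_q^{-1})^{-1}$, and this integral converges in two dimensions.

Since $\langle\psi^\mu,(H-E)\psi^\mu\rangle\to0$, a weak limit point of $\psi^\mu$ is a ground state of $H(k)$. Its norm is at most one, and its vacuum component obeys the same bound. Therefore

$$Z_k+Z_{k+Q}\ge\kappa\quad\text{throughout a neighborhood of any stable point.}\tag{4.3}$$

## V. Vertex of the spin-fermion model

Zeros of the vertex need care in the SCBA. We call $k$ *regular* if

1. $\Gamma(k,q)\Gamma(k+Q,q)\ne0$ for both soft $q$;
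2. $F(k,q)+F(k+Q,q+Q)>0$ whenever $\Delta(k,q)=0$.

The regular set is open and invariant under translation by $Q$. If $\Gamma$ has no zeros, it is the whole BZ. We now show that it is almost the whole BZ for the vertex of Ref. [4].

We use the notation of that paper, before its final shift of momenta by $Q$. Assume $h\ge0$, $0<J<3\tau/2$, and that the lowest mean-field band is nondegenerate with $\Omega_k<0$. This covers both parameter sets used there.

Let $(\alpha_x,\alpha_y,\alpha_2)$ be the lowest eigenvector in the basis $(c_x,c_y,B_2)$, and put $\chi_i=\cos(k_i/2)$. If $\alpha_2$ vanished, the eigenvalue equation would give $\chi_x\alpha_x+\chi_y\alpha_y=0$ and $\Omega_k=8h(\chi_x\alpha_x)^2\ge0$. So we may take $\alpha_2>0$, and the eigenvector is real analytic.

Equations (5.1), (5.4) and (5.11) of Ref. [4] give, up to a constant factor,

$$\Gamma(k,q)=\frac{\alpha_2(k)}{\nu_k}\Big[U(k-q)+\tfrac83J\gamma_q\,\nu_{k-q}\alpha_2(k-q)\Big],\tag{5.1}$$

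$$U=4\tau\gamma\nu\alpha_2+2(\tau\gamma+h)(\chi_x\alpha_x+\chi_y\alpha_y)-4h\chi_x\chi_y(\chi_y\alpha_x+\chi_x\alpha_y).$$

Here $\nu_k>0$ is the normalization factor of $B_2$. This vertex is periodic and real analytic. At $k-q=Q$ the bracket equals $\nu_Q\alpha_2(Q)(\tfrac83J\gamma_q-4\tau)\ne0$. By analyticity,

$$\Gamma(k,\cdot)\ne0\ \text{a.e. for every }k,\qquad\Gamma(\cdot,q)\ne0\ \text{a.e. for every }q.\tag{5.2}$$

Suppose condition 2 fails at some $q$. The two vertices share the final momentum $k-q$, while $\gamma_{q+Q}=-\gamma_q$. By (5.1), both can vanish only if $\gamma_q=0$. Then

$$E(k)=E(k-q)+w\ge E(k_{\min})+w,$$

where $k_{\min}$ is a fixed minimum of $E$. Comparison with (3.3) forces $\gamma_{k-k_{\min}}=0$.

Every nonregular momentum is therefore a zero of

$$\Gamma(k,0)\,\Gamma(k,Q)\,\Gamma(k+Q,0)\,\Gamma(k+Q,Q)\,\gamma_{k-k_{\min}}.\tag{5.3}$$

This analytic function is not identically zero. Its zeros form finitely many arcs and points.

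## VI. Self-consistent Born approximation

We now show that every regular momentum is stable. For real $\omega<E(k)$, put $g=-G>0$ and

$$D=1/g=\Omega_k-\omega-S,\qquad S(k,\omega)=\int_q\omega_qF(k,q)\,g(k-q,\omega-\omega_q).\tag{6.1}$$

Since $D>0$, we have $S<\Omega_k-\omega$ all the way up to the edge.

### A. Emission of a hard magnon

Let $k$ be regular, and suppose $\Delta(k,q_*)=0$ for a hard $q_*$. Then $\Delta(k,q_*+Q)=0$ too, so condition 2 holds at both momenta. By Sec. III(a), the bound (4.3) holds near $k-q_*$. Keeping only the pole contributions near $q_*$ and $q_*+Q$, and using (3.5), we find for small $d$

$$S(k,\omega)+S(k+Q,\omega)\ge\kappa\int_{|q-q_*|<d}\frac{d^2q}{C|q-q_*|^2+E(k)-\omega}.$$

This diverges as $\omega\uparrow E(k)$, although the left side is bounded. Hence

$$\Delta(k,q)>0\quad\text{for regular }k\text{ and hard }q.\tag{6.2}$$

The logarithm is the familiar one of Refs. [9–13].

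### B. The Cherenkov threshold

Suppose $k_1$ is regular and sonic. Consider two discs of small radius $r$ about the soft momenta, and measure $q$ from the center of each. For a unit vector $e$, write $q_1=e\cdot q$ and $s(q)=c-\partial_e\omega_q$. Define

$$\langle\!\langle\Phi\rangle\!\rangle=\int_{q\in\text{discs}}\int dA_{k_1-q}(\lambda)\,\Phi(q,t),\qquad t=\lambda+\omega_q-E(k_1).\tag{6.3}$$

We follow the self-energy along a line of slope $c$ leading backwards from the sonic point. The relevant functions of the distance $x\ge0$ are

$$T(x)=t+cx+\omega_{q-xe}-\omega_q,\qquad f(x)=\frac{(q_1-x)_+}{T(x)},\qquad B=f(x)-f(0)-xf'(0).\tag{6.4}$$

Here $T'=s(q-xe)\ge0$. For $x<q_1$, Eq. (A.4) gives

$$f''(x)\ge\frac{2s-(q_1-x)\partial_e^2\omega}{T^2}\ge\frac{\kappa|q-xe|^2}{T^2},\tag{6.5}$$

with $s$ and $\omega$ evaluated at $q-xe$. At $x=q_1$ the slope of $f$ jumps upwards. Thus $f$ is convex and $B\ge0$.

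For small $x>0$ and $|\eta|\le x$, put $y=c\eta^2/2x$ and

$$P_\pm=\big(k_1-xe\mp\eta e_\perp,\ E(k_1)-cx-y\big),\qquad X(x)=1+\langle\!\langle1_{q_1>x}|q|/t^2\rangle\!\rangle.$$

Since $cx+y\ge c\sqrt{x^2+\eta^2}$, the points $P_\pm$ lie strictly below the edge, and $D(P_\pm)>0$. Appendix B proves that, for a suitable $e$ and after replacing $k_1$ by $k_1+Q$ if necessary,

$$D(P_+)+D(P_-)+\langle\!\langle1_{|q|<r/4}B\rangle\!\rangle\le C\,[x^2+yX(x)].\tag{6.6}$$

All three terms on the left are nonnegative. We draw three consequences.

First, take $\eta=0$, divide by $x^2$ and let $x\to0$. Fatou's lemma and (6.5) show that $\langle\!\langle1_{q_1>0}|q|^2/t^2\rangle\!\rangle$ is finite. The part $|q|\ge r/4$ is harmless by (6.2). Dominated convergence then gives

$$xX(x)\to0\qquad(x\to0).\tag{6.7}$$

Second, $B\ge x/2t$ for $0<q_1<x/2$. Again with $\eta=0$, we get

$$\int_{0<q_1<x/2,\ |q|<r/4}d^2q\;g\big(k_1-q,E(k_1)-\omega_q\big)\le C_1x.\tag{6.8}$$

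Third, fix any $\Lambda>0$ and take $|\eta|\le\Lambda x^2$. By (6.7), $yX(x)\le x^2$ once $x$ is small enough. Hence $D(P_+)\le C_2x^2$, with $C_2$ independent of $\Lambda$. For $q=xe+\eta e_\perp$ we have $\omega_q\le cx+y$. Since $g$ increases with energy,

$$g\big(k_1-q,E(k_1)-\omega_q\big)\ge\frac1{C_2q_1^2}\qquad\text{for }|q\cdot e_\perp|\le\Lambda q_1^2\text{ and small }q_1>0.$$

This region contributes at least $\Lambda x/C_2$ to (6.8). Choosing $\Lambda>C_1C_2$ gives a contradiction.

No regular momentum is therefore sonic. Together with (6.2), this proves that every regular momentum is stable.

## VII. Vertex corrections

We turn to the Hamiltonian (2.4) and assume only (5.2).

**Stable momenta.** Take $\psi^\mu$ and $\xi$ from Sec. IV. The commutation rule gives

$$a_q\psi^\mu=-R_qV_q(k)\psi^\mu+R_qa_q\xi.$$

Since $\mu N\le H_\mu+C$ and $\xi$ has bounded energy, $\int_q\|R_qa_q\xi\|^2\le C\mu^{-3}\|\xi\|^2\to0$. The first term is bounded by $C\omega_q^{-1/2}$, which is square integrable. By (2.5) and the resolvent identity, it is also equicontinuous on compact sets of hard momenta.

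Let $\Pi$ average over the cells of a fine grid in the BZ. The mean number of magnons outside the finite-dimensional range of $\Pi$ is $\int_q\|[(1-\Pi)a_\cdot\psi^\mu](q)\|^2$. Its upper limit as $\mu\to0$ can be made arbitrarily small by refining the grid. Also $\langle N\rangle$ is bounded.

The sequence $\psi^\mu$ is thus precompact. A limit point is a ground state, because the energy is lower semicontinuous. Hence $H(k)$ or $H(k+Q)$ has a ground state at every stable $k$.

**Hard magnons.** Suppose $\Delta(k,q_*)=0$ for a hard $q_*$, with $k$ arbitrary. By Sec. III(a), after replacing $q_*$ by $q_*+Q$ if necessary, $H(k')$ has a ground state $\psi$ at $k'=k-q_*$. For hard $q$,

$$a_q\psi=-R_qV_q(k')\psi,\qquad R_q=[H(k'-q)+\omega_q-E(k')]^{-1}>0.$$

We insert this $\psi$ in (3.4), in the spirit of Refs. [9,10]. The kernel $K$ is continuous near $(q_*,q_*)$. Since $L_{q_*}\psi=0$, its first term vanishes at that point, and

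$$K(q_*,q_*)=-\langle V_{q_*}(k')\psi,\,R_{q_*}V_{q_*}(k')\psi\rangle<0.\tag{7.1}$$

The inequality is strict by (5.2). Indeed, $V_{q_*}(k')\psi=0$ would force every component with magnons to vanish, and a state without magnons is not an eigenvector.

The smooth nonnegative function $\langle\psi,L_q\psi\rangle$ vanishes at $q_*$, so it is at most $C|q-q_*|^2$. Choose $f=|q-q_*|^{-2}$ on a small annulus $d'<|q-q_*|<d$. The right side of (3.4) is then at most

$$C\ln(d/d')-\kappa\ln^2(d/d'),$$

which is negative for small $d'$. This contradiction shows that $\Delta(k,q)>0$ for all $k$ and all hard $q$. Every subsonic momentum is therefore stable.

## VIII. Results and Discussion

We have obtained three statements, each valid at arbitrary coupling.

**(i) SCBA.** At every regular momentum the edge is subsonic, no hard magnon can be emitted, and

$$Z_k+Z_{k+Q}>0.\tag{8.1}$$

For the spin-fermion vertex, under the assumptions of Sec. V, this holds for all $k$ outside the zero set of (5.3). The momenta with an infinite-lifetime quasiparticle thus fill at least half of the BZ.

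**(ii) SCBA with a vertex that has no zeros.** There are no exceptional momenta, and compactness gives

$$\inf_k(Z_k+Z_{k+Q})>0,\qquad\operatorname{ess\,sup}_k|\nabla E|<c.\tag{8.2}$$

There is also no further real pole at any $\lambda$ with $E(k)<\lambda\le E(k_{\min})+w$. Such a pole requires the imaginary part of the self-energy at $\lambda+i\epsilon$ to be $O(\epsilon)$. By (8.2), this would imply

$$\int_q\omega_q\,[E(k-q)+\omega_q-\lambda]^{-2}<\infty.$$

The bracket is Lipschitz and vanishes at some hard $q$, so the integral diverges.

**(iii) All vertex corrections.** Under (5.2), which the spin-fermion vertex satisfies, the model (2.4) obeys

$$E(k)<E(k-q)+\omega_q\quad\text{for every }k\text{ and every hard }q.\tag{8.3}$$

On an open dense set of momenta, $H(k)$ or $H(k+Q)$ has a normalizable ground state.

The alternative between $k$ and $k+Q$ in (8.1) cannot be removed. For constant $\Gamma\neq0$, Eq. (6.1) gives $D(k+Q,\omega)-D(k,\omega)=\Omega_{k+Q}-\Omega_k$. Therefore $Z_k>0$ exactly when $\Omega_k\le\Omega_{k+Q}$. For $\Omega_k=-\gamma_k$, the weight is bounded below inside the antiferromagnetic BZ and jumps to zero on crossing its boundary. This is an exact instance of the asymmetry emphasized in Ref. [4]: the edge has the magnetic periodicity, while the pole belongs to only one of the two partners.

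Statement (i) revises the three-region classification of Ref. [4]. In its Table I the momenta are $n(\pi/20,\pi/20)$, and by inversion symmetry the partner of $n$ is $20-n$. For $n\le7$ both partners are listed as damped. Off the exceptional curves, one of them must in fact carry a true pole. The entry $n=19$, with weight $0.148$ and reported damping $0.0003\tau$, is a natural candidate, although we have not proved this identification. In the scheme of Ref. [4] the poles also enter the bare-hole spectrum, multiplied by $1-\alpha_2^2$, which vanishes only at the physical zone center.

The results have three limits. We give no numerical lower bound on the residue. It may be extremely small at weak coupling, with most of the intensity in a broad peak above the edge, so the measured line shapes are not in question. In (iii) we have not excluded a nowhere dense set of sonic momenta, nor shown that the ground state overlaps the bare polaron; it could have spin 3/2, as some states found in Ref. [6] do. Finally, everything refers to the projected polaron coupled linearly to harmonic spin waves, and not to the unprojected spin Hamiltonian.

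## IX. Conclusion

In two dimensions the kinematic argument for the damping of the lowest spin polaron fails, even though the spin waves are gapless. In the SCBA for the spin-fermion model, the infinite-lifetime branch extends over the whole magnetic zone, apart from at most finitely many curves, and its velocity stays below that of the spin waves. With all vertex corrections, hard magnons cannot be emitted at any momentum, and no open region of the magnetic zone lacks a stable lowest state.

## Appendix A

We collect the properties of $\omega_q$ used above. Since $2|\nabla\gamma_q|^2\le1-\gamma_q^2$,

$$|\nabla\omega_q|\le c|\gamma_q|<c\quad(q\text{ hard}),\qquad\omega_q<c|q|\quad(q\ne0).\tag{A.1}$$

The unit vectors $n_q=(\cos q_x,\sin q_x,\cos q_y,\sin q_y)/\sqrt2$ satisfy $n_p\cdot n_q=\gamma_{p-q}$. Thus $\omega_{p-q}=w\sin\vartheta$, where $\vartheta\in[0,\pi/2]$ is the angle between the corresponding lines. The triangle inequality for angles and strict concavity of the sine give

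$$\omega_{p+q}<\omega_p+\omega_q\qquad(p,q\text{ hard}).\tag{A.2}$$

Near either soft point there is an expansion, which may be differentiated,

$$\omega_q=c|q|-a(q)+O(|q|^5),\qquad a(q)=c|q|^3\Big[\frac1{16}+\frac{q_x^4+q_y^4}{24|q|^4}\Big].\tag{A.3}$$

The bracket lies between $1/12$ and $5/48$. Let $\theta$ be the angle between $q$ and $e$. For small $|q|$, uniformly in $e$,

$$s\ge\kappa(\theta^2+|q|^2),\qquad c|q|-\omega_q\le\tfrac12|q|s,\qquad2s-q_1\partial_e^2\omega_q\ge\kappa|q|^2.\tag{A.4}$$

Indeed, (A.1) gives $s\ge c|q|^2/4-O(|q|^4)$. Together with $s=c(1-\cos\theta)+O(|q|^2)$, this proves the first inequality. The second follows because $5/48<1/8$.

In the third, the term $c|q|$ contributes $c(1-\cos\theta)^2(2+\cos\theta)\ge0$. The cubic term contributes $12a(q)/|q|+O(\theta|q|^2)$. The latter suffices for small $\theta$, and the former dominates otherwise.

## Appendix B

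Here we derive (6.6). The constants do not depend on $x$, $\eta$ or the parameter $\delta$ introduced below.

**1. Base point.** Take $k_0$ and $e$ from (3.6), with $b=c-\delta$. For small $\delta$, $k_0$ is regular and subsonic, hence stable by (6.2). Pass to a sequence $\delta\to0$ along which $e$ converges. By (4.3), translating $k_0$ and $k_1$ by $Q$ if necessary, we may assume $Z_{k_0}>0$ along a subsequence.

Put $R=[H(k_0)-\omega]^{-1}$, $g'=\partial_\omega g=\|R|0\rangle\|^2$ and $Y=-\partial_\omega D$. As $\omega\uparrow E(k_0)$, we have $D\to0$ and $Y\to1/Z_{k_0}$, and the normalized vector $R|0\rangle$ tends to a ground state $\psi$. Consequently

$$\nabla D/Y\to\langle\psi,\nabla W\psi\rangle=be.$$

The last equality holds because $\langle\psi,H(k)\psi\rangle$ touches $E$ from above at $k_0$. We can thus choose $E_0\in(E(k_0)-\delta,E(k_0))$ such that, at $P_0=(k_0,E_0)$,

$$D\le\delta,\qquad|\partial_eD-bY|\le\delta.\tag{B.1}$$

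Until the last step, the average (6.3), $t$, $X$ and $P_\pm$ refer to $P_0$ in place of $(k_1,E(k_1))$. Choose $r$ so small that (A.4) holds on the discs and $F(k,q)\ge\kappa$ there for $k$ near $k_1$.

Outside any fixed neighborhood of the soft points, $t$ is uniformly bounded below for small $\delta$, by (6.2) at $k_1$. On the discs, (3.6), (A.4) and the bound on $S$ give

$$t\ge\omega_q-b|q|\ge|q|(\delta-s/2),\qquad\langle\!\langle|q|/t\rangle\!\rangle\le C.\tag{B.2}$$

Define $u=0$ for $q_1\le0$, and for $q_1>0$ put

$$u=-f'(0)-\frac{\delta q_1}{t^2}=\frac{t+q_1(s-\delta)}{t^2}\ge\frac{q_1s}{2t^2}.\tag{B.3}$$

**2. A first-order bound.** Differentiate (6.1) at fixed final momentum $k-q$. The derivative of $F$ and the region outside the discs give bounded terms, so

$$\partial_eD-bY=O(1)-\langle\!\langle Fj\rangle\!\rangle,\qquad j=\frac{\partial_e\omega_q}{t}+\frac{\omega_q(b-\partial_e\omega_q)}{t^2}.$$

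For $\theta\le\pi/3$, put $t_*=t-\omega_q+b|q|\ge0$. By (A.4),

$$t^2j=t_*\partial_e\omega_q+b(\omega_q-|q|\partial_e\omega_q)\ge\kappa(t_*+|q|s),$$

$$t^2u\le t_*+\delta(|q|-q_1)+q_1s\le t_*+C|q|s.$$

For $\theta>\pi/3$ we have $j\ge\kappa|q|/t^2-c/t$ and $u\le1/t+C|q|/t^2$. There we use $1/t\le\epsilon|q|/t^2+1/(4\epsilon|q|)$ with small $\epsilon$.

In both regions $j\ge\kappa(u+|q|s/t^2)-C/|q|$. Since $1/|q|$ is integrable, (B.1) yields

$$\langle\!\langle u+|q|s/t^2\rangle\!\rangle\le C.\tag{B.4}$$

**3. Splitting the self-energy.** In each disc choose a smooth $\zeta$ supported in $|q|\le3r/4$, with $0\le\zeta\le c(1-|q|^2)$ and equality on the right for $|q|\le r/2$. Split the prefactor in (6.1) as

$$\omega_q=m(q)+\rho(q),\qquad m=(q_1)_+\zeta,$$

and correspondingly $S=S_m+S_\rho$. On the discs $0\le\rho\le C|q|s$. By (B.2) and (B.4),

$$\int_q\rho\,(g+g')\le C,\qquad Y=\langle\!\langle Fm/t^2\rangle\!\rangle+O(1),\tag{B.5}$$

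where $g$ and $g'$ are evaluated at $(k_0-q,E_0-\omega_q)$. Below, a bar denotes the mean over $P_\pm$, and a dot denotes the derivative $-\partial_e-c\partial_\omega$ at $P_0$.

We expand $S_\rho$ at fixed magnon momentum. The variational formula

$$g=\sup_\phi\big[2\,\mathrm{Re}\langle\phi|0\rangle-\langle\phi,(H-\omega)\phi\rangle\big],$$

used with the maximizer of the undisplaced point, gives

$$g(k+p,\omega+\epsilon)\ge g+p\cdot\nabla g+\epsilon g'-C|p|^2g'.$$

Also $|\nabla g|\le Cg'$. Multiply by the smooth nonnegative factor $F$ and use (B.5). The terms linear in $\eta$ cancel in the mean, leaving

$$\bar S_\rho\ge S_\rho+x\dot S_\rho-C(x^2+y).\tag{B.6}$$

We expand $S_m$ at fixed final polaron momentum. Put $p_\pm=xe\pm\eta e_\perp$ and $\varphi(p)=F(k_0-p,q-p)\zeta(q-p)\ge0$. Then, exactly,

$$S_m(P_\pm)=\Big\langle\!\!\Big\langle\varphi(p_\pm)\frac{(q_1-x)_+}{T_\pm}\Big\rangle\!\!\Big\rangle,\qquad T_\pm=t+cx+y+\omega_{q-p_\pm}-\omega_q>0.$$

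Use $1/T_\pm\ge1/T-(T_\pm-T)/T^2$, with $T=T(x)\ge t$. For $q_1>x$:

- $T_\pm-T$ is $O(|\eta|)$, and its mean is at most $y+C\eta^2/(q_1-x)$;
- $\varphi(p_\pm)-\varphi(xe)$ is $O(|\eta|)$, and its mean is $O(\eta^2)$;
- $\eta^2\le2y|q|/c$.

With (B.2), these give $\bar S_m\ge\langle\!\langle\varphi(xe)f(x)\rangle\!\rangle-C(x^2+yX)$.

Now write $f(x)=f(0)-xu+B_\delta$, which defines $B_\delta$, and expand $\varphi(xe)$ in the first two terms. The error is $O(x^2)[f(0)+u]$, whose average is $O(x^2)$ by (B.2) and (B.4). Using (B.3), we obtain

$$\bar S_m\ge S_m+x\dot S_m+x\delta\langle\!\langle Fm/t^2\rangle\!\rangle+\langle\!\langle\varphi(xe)B_\delta\rangle\!\rangle-C(x^2+yX).\tag{B.7}$$

By (B.1) and (B.5), $\dot D=\delta\langle\!\langle Fm/t^2\rangle\!\rangle+O(\delta)$. This possibly large term cancels when (B.6) and (B.7) are inserted in (6.1). The result is

$$\bar D+\langle\!\langle\varphi(xe)B_\delta\rangle\!\rangle\le C(\delta+x^2+yX).\tag{B.8}$$

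**4. The limit $\delta\to0$.** Fix $x$ and $\eta$. We first show that the negative part of $B_\delta$ near the soft points disappears. For $|q|<x/2$ and $q_1>0$, we have $B_\delta=xu-q_1/t$.

If $t\ge2\delta q_1$, then $u\ge1/2t$ and $B_\delta\ge0$. Otherwise (B.3) shows that $B_\delta<0$ requires $xs<4\delta|q|$, and hence $|q|\le C\delta/x$. In that region (A.3) and (B.2) give $t\ge\delta|q|/2$ for small $\delta$, so $B_\delta\ge-2/\delta$. The negative part therefore integrates to $O(\delta/x^2)$.

Outside any fixed neighborhood of the soft points the integrands are bounded, and the spectral measures depend weakly continuously on momentum. The averages there converge to those at $(k_1,E(k_1))$, with $B_\delta$ replaced by $B\ge0$. The quantities $X(x)$ and $D(P_\pm)$ converge as well.

We let $\delta\to0$ in (B.8) and then shrink the omitted neighborhoods. Since $\varphi(xe)\ge\kappa$ for $|q|<r/4$, this proves (6.6).
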